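\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DF}{\textsc{Disconnected Factor}\xspace}
\newcommand{\NAE}{\textsc{Monotone Not-All-Equal 3-SAT}\xspace}
\newcommand{\inn}{_{\mathrm{in}}}
\newcommand{\out}{_{\mathrm{out}}}

\title{Recognizing 2-factor Hamiltonian graphs is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{2-factor Hamiltonian} if it has a 2-factor and all of its
2-factors are Hamiltonian cycles. Structural descriptions of these graphs
have been proved or conjectured in several regular classes. We show that
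recognizing them is coNP-complete, even among planar bipartite subcubic
graphs of large girth. Among digraphs with all in- and out-degrees equal
to~$k$, recognition is coNP-complete for $k\in\{2,3\}$ and trivial for every
other~$k$. Our reduction also shows that finding a 2-factor with at least one
even cycle, or with at least one odd cycle, is NP-complete in planar graphs
and digraphs. This was known only without planarity [H\"orsch et al.].
Finally, we prove that no 4-regular graph of even order is 2-factor
Hamiltonian, which is the even-order case of a conjecture of Abreu et al.\
[JCTB '04].
\end{abstract}

\section{Introduction}

A \emph{factor} of a graph or digraph is, in this paper, a set of disjoint
(directed) cycles covering all the vertices. The usual names are
\emph{2-factor} and \emph{cycle factor}. Finding a factor is a matching
problem, and takes polynomial time. Finding a connected one is the
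Hamiltonian cycle problem. We study the opposite requirement: the problem \DF
asks whether the input has a factor with at least two cycles. The
no-instances that have a factor are called \emph{2-factor Hamiltonian}.
Examples are $K_4$, $K_5$, $K_{3,3}$ and the Heawood graph.

Much work has gone into describing these graphs; see the survey~\cite{LR}.
Diwan~\cite{Diwan} showed that $K_4$ is the only planar cubic one. Funk,
Jackson, Labbate and Sheehan~\cite{FJLS} proved that a regular bipartite one
has degree at most~3. They conjectured that the cubic bipartite ones are
generated from $K_{3,3}$ and the Heawood graph by star products; see
also~\cite{GJW}. Abreu, Aldred, Funk, Jackson, Labbate and
Sheehan~\cite{AAFJLS} proved that a 2-factor Hamiltonian graph has minimum
degree $O(\log n)$, and that a \emph{$k$-diregular} digraph (one whose in-
and out-degrees all equal $k$) can be 2-factor Hamiltonian only if $k\le 3$.
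Faudree, Gould and Jacobson~\cite{FGJ} determined the maximum number of
edges. Two larger classes have been studied alongside. A graph with a factor
is \emph{2-factor isomorphic} if all its factors are isomorphic, and
\emph{pseudo 2-factor isomorphic} if their numbers of cycles all have the
same parity~\cite{ADJLS}.

To our knowledge the complexity of \DF had not been determined, even for
unrestricted inputs. The closest result is due to H\"orsch, Kir\'aly,
Mendoza-Cadena, Pap, Szab\'o and Yamaguchi~\cite{HKMPSY}. They consider four
problems, asking for a factor in which all cycles are odd, all are even, some
cycle is odd, or some cycle is even. They prove all four NP-complete in
subcubic graphs and digraphs, and the first two NP-complete in planar
digraphs. Their reduction for the last two simulates a permutation branching
program. It does not produce planar instances, and every factor of every
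instance has a separate cycle for each variable.

There were grounds to expect an algorithm. The results above make 2-factor
Hamiltonian graphs look rare and rigid. Moreover, deciding whether the
numbers of cycles in the factors of a digraph all have the same parity is the
even directed cycle problem in disguise, and is
polynomial~\cite{RST,McCuaig}. Nevertheless, the class has no good
characterization unless $\mathrm{NP}=\mathrm{coNP}$.

\begin{theorem}\label{thm:main}
For every fixed $g$, \DF is NP-complete in planar bipartite subcubic graphs
of girth at least $g$, even if a Hamiltonian cycle is given with the input.
\end{theorem}

By Diwan's theorem, ``subcubic'' cannot be replaced by ``cubic''. For
digraphs we do obtain regular instances, and we settle every degree.

\begin{theorem}\label{thm:regular}
In $k$-diregular digraphs, \DF is NP-complete if $k\in\{2,3\}$, and
polynomial-time solvable otherwise. For $k=2$ it remains NP-complete in
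planar digraphs.
\end{theorem}

For a set $L$ of positive integers, let \textsc{$\exists L$-Factor} ask for a
factor containing a cycle whose length is in $L$. The next theorem includes
the planar versions of the two existential problems of~\cite{HKMPSY}.

\begin{theorem}\label{thm:lengths}
Let $L$ be ultimately periodic. If $L$ is finite or cofinite, then
\textsc{$\exists L$-Factor} is polynomial-time solvable in all graphs and
digraphs. Otherwise it is NP-complete in planar subcubic graphs, and in
planar digraphs with in- and out-degrees at most~$2$.
\end{theorem}

\begin{corollary}\label{cor:all}
The following hold.
\begin{enumerate}
\item[(a)] Deciding whether some factor has an even cycle is NP-complete in
planar cubic graphs and in planar $2$-diregular digraphs.
\item[(b)] Recognizing 2-factor isomorphic planar cubic graphs, and
recognizing pseudo 2-factor isomorphic cubic graphs, are coNP-complete.
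\item[(c)] For every $\varepsilon>0$, it is NP-hard to approximate within
$n^{1-\varepsilon}$ the maximum number of cycles in a factor of an $n$-vertex
planar subcubic graph.
\end{enumerate}
\end{corollary}

Regular undirected graphs behave differently from diregular digraphs. Abreu
et al.~\cite{AAFJLS} conjectured that $K_5$ is the only 4-regular 2-factor
Hamiltonian graph. A short double counting proves half of this.

\begin{theorem}\label{thm:quartic}
Every $4$-regular graph of even order has a disconnected factor.
\end{theorem}

We do not settle that conjecture for odd order, nor the complexity of \DF in
(non-planar) cubic graphs.

\medskip
\noindent\textbf{The optimal running time in planar graphs.}
A factor is disconnected exactly when the vertices can be colored with two
colors, both used, so that its edges are monochromatic. Dynamic programming
that stores a color and a degree for each vertex of a bag thus solves \DF in
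time $2^{O(w)}N$, given a tree-decomposition of width $w$ of an $N$-vertex
graph. This gives time $2^{O(\sqrt N)}$ in planar graphs~\cite{LT}. Our
reduction turns an instance of \NAE with $n$ variables and $m$ clauses into a
planar graph with $O(nm)$ vertices. By the Sparsification Lemma~\cite{IPZ}
and the standard linear reduction from \textsc{3-SAT}, time $2^{o(\sqrt N)}$
would refute the Exponential-Time Hypothesis.

\medskip
\noindent\textbf{Outline of the proof.}
We need a graph with exponentially many factors, \emph{all} of which are
connected unless a formula is satisfiable. So no gadget may close a cycle of
its own, whatever its state.

We arrange that each factor is the boundary of a thickened auxiliary graph.
In that graph every node, except one root, points to one other node. The
boundary is a single curve when all nodes lead to the root, and each cycle of
pointers creates two more curves. A \emph{relay} is a small planar gadget
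that moves a pointer between two positions. All the relays of one variable
lie on a horizontal line, and are coupled into a \emph{bar} that moves them
east or west together. The pointers test the clauses in turn. A failed test
leads to the root, and passing the last test leads back to the first.

Each wire consists of two parallel strands. A wire crosses a bar through a
relay whose two positions lead to the same node. Doubled wires were used at
crossings by Bonnet, Chakraborty and Duron~\cite{BCD}, in a planar reduction
from \NAE to \textsc{Perfect Matching Cut}. Evaluating a branching program by
a factor, with an alternating cycle synchronizing the occurrences of each
variable, appears in~\cite{HKMPSY}.

\section{Preliminaries}

Graphs are finite and simple. Digraphs have no loops or parallel arcs, but
may have two opposite arcs. A \emph{thread} is a path of length at least~2
whose inner vertices have no other incident edge. In a digraph, threads are
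directed paths. Every factor contains every thread.

The bipartite graph $B(D)$ of a digraph $D$ has an edge $u\out v\inn$ for
each arc $uv$ of $D$. Here $v\out$ is present when $v$ has an outgoing arc,
and $v\inn$ when it has an incoming arc. If $D$ has no source or sink, its
factors are the perfect matchings of $B(D)$. To \emph{split} a vertex $v$ of
$D$ is to replace it by a source $v\out$, which keeps its outgoing arcs, and
a sink $v\inn$, which keeps its incoming arcs.

\begin{definition}
A \emph{gadget} is a graph or digraph with some pairwise disjoint ordered
pairs of vertices, called \emph{ports}. A port $p=(p^-,p^+)$ has an
\emph{entry} $p^-$ and an \emph{exit} $p^+$, and is either a \emph{plug} or a
\emph{socket}. In a directed gadget, the entries are the sources and the
exits are the sinks. A \emph{state} is a spanning subgraph in which entries
and exits have degree~1 and all other vertices have degree~2 (in- and
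out-degree~1, if directed).
\end{definition}

The states of a directed gadget $D$ are thus the perfect matchings of $B(D)$.

\begin{definition}
A gadget is \emph{proper} if, for each state, the plugs can be partitioned
into sequences, one for each socket, so that the state consists exactly of
the following paths. A socket $t$ with sequence $b_1,\dots,b_s$ contributes
\[
t^-\leadsto b_1^+,\qquad b_1^-\leadsto b_2^+,\qquad\dots,\qquad
b_s^-\leadsto t^+ .
\]
For $s=0$ this is one path $t^-\leadsto t^+$. We say that the plugs
$b_1,\dots,b_s$ \emph{are in} $t$.
\end{definition}

\begin{definition}
A \emph{network} is a set of disjoint proper gadgets, with a partition of
their ports into cyclically ordered classes called \emph{nodes}. One node,
the \emph{root}, has no plug, and every other node has exactly one. The
\emph{realization} of the network is obtained by adding a thread from $p^+$
to $q^-$ whenever $q$ follows $p$ in a node. This thread is a
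\emph{connector} of that node.
\end{definition}

The factors of the realization are obtained by choosing one state in each
gadget, independently, and adding all the connectors. The \emph{pointer map}
$f$ of a factor sends each node $v$ other than the root to the node whose
socket holds the plug of $v$.

\section{Proof of Theorem~\ref{thm:main}}

All our problems about the existence of a factor are in NP, so we only prove
hardness. We first count the cycles of a factor in a network, and then build
the only gadget needed for Theorem~\ref{thm:main}.

\subsection{Preparatory lemmas}

\begin{lemma}\label{lem:count}
Let $F$ be a factor of the realization of a network, and suppose that its
pointer map $f$ has $\gamma$ cycles, fixed points included. Then $F$ has
$1+2\gamma$ cycles. They can be oriented so that each connector is traversed
from an exit to an entry. A connector of the root and a connector of a node
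on a cycle of $f$ lie on different cycles of $F$.
\end{lemma}

\begin{proof}
Replace each path of a state by an arc from its entry to its exit, and each
connector by an arc from its exit to its entry. This turns $F$ into disjoint
directed cycles, and gives the orientation.

We rebuild these cycles in steps. Start with the connector arcs and the arc
$p^-p^+$ for every port $p$. There is then one cycle for each node. Now
insert the plugs into their sockets one at a time, each at its proper
position among those already inserted. Inserting $b$ into $t$ replaces two
arcs $p^-q^+$ and $b^-b^+$ by $p^-b^+$ and $b^-q^+$, where each of $p,q$ is
$t$ or a plug already in $t$. Such an exchange merges two cycles if the arcs
lie on different cycles, and splits a cycle in two otherwise.

The digraph with arcs $v\to f(v)$ has $1+\gamma$ weak components. One is a
tree containing the root, and each of the others has exactly one cycle. Set
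aside one arc of each cycle. The remaining arcs form a forest, so inserting
the corresponding plugs only causes merges. We are left with one cycle for
each component, passing through the ports of its nodes. Each of the last
$\gamma$ insertions splits the cycle of its own component. Ports from
different components never lie on a common cycle.
\end{proof}

An \emph{upright relay} is the 8-cycle
\[
y,\ \ell^-,\ \ell^+,\ b^-,\ z,\ b^+,\ r^-,\ r^+,
\]
drawn counterclockwise with $y$ at the top and $z$ at the bottom, with a
thread from $y$ to $z$ inside it. It has a plug $b$ to the south, a socket
$\ell$ to the north-west, and a socket $r$ to the north-east. The 8-cycle has
two perfect matchings,
\[
M_\ell=\{y\ell^-,\ \ell^+b^-,\ zb^+,\ r^-r^+\},\qquad
M_r=\{\ell^-\ell^+,\ b^-z,\ b^+r^-,\ r^+y\}.
\]
With the thread, $M_\ell$ forms the paths $\ell^-\leadsto b^+$,
$b^-\leadsto\ell^+$ and $r^-\leadsto r^+$, so it puts $b$ in $\ell$. Likewise
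$M_r$ forms $r^-\leadsto b^+$, $b^-\leadsto r^+$ and $\ell^-\leadsto\ell^+$,
so it puts $b$ in $r$.

An \emph{inverted relay} is an upright relay rotated by a half-turn. The
\emph{side edges} of a relay are $\ell^+b^-$ and $b^+r^-$. In both positions
of the relay:
\begin{itemize}
\item the eastern side edge is used exactly when the plug is in the eastern
socket, and the same holds for the west;
\item the eastern side edge has an entry at its upper end and an exit at its
lower end, while the western one has an exit above and an entry below.
\end{itemize}

A \emph{bar} is a west-to-east row of relays, each upright or inverted, in
which consecutive relays $Q,Q'$ are coupled as follows; see
Figure~\ref{fig:bar}. Let $uv$ be the eastern side edge of $Q$ and $u'v'$ the
western side edge of $Q'$, where $u,u'$ are the entries. Delete these two
edges. Add vertices $c,c'$, the edges $uc$, $cv'$, $vc'$, $c'u'$, and a
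thread from $c$ to $c'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\foreach \s/\dx in {A/0,B/5.4}{
  \begin{scope}[xshift=\dx cm]
  \foreach \n/\ang/\pos/\lab in {y/90/90/y, lm/125/125/\ell^-,
     lp/160/120/\ell^+, bm/225/250/b^-, z/270/270/z, bp/315/290/b^+,
     rm/20/60/r^-, rp/55/55/r^+}{
    \node[v,label={\pos:$\lab$}] (\s\n) at (\ang:1.3) {};}
  \draw (\s rm)--(\s rp)--(\s y)--(\s lm)--(\s lp);
  \draw (\s bm)--(\s z)--(\s bp);
  \draw[line width=2pt] (\s y)--(\s z);
  \end{scope}}
\draw (Alp)--(Abm); \draw (Bbp)--(Brm);
\draw[dotted] (Arm)--(Abp); \draw[dotted] (Blp)--(Bbm);
\node[v,label=above:$c$] (c) at (2.7,0.445) {};
\node[v,label=below:$c'$] (d) at (2.7,-0.92) {};
\draw (Arm)--(c)--(Blp); \draw (Abp)--(d)--(Bbm);
\draw[line width=2pt] (c)--(d);
\end{tikzpicture}
\caption{A bar with two upright relays. Thick lines are threads. The dotted
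side edges are deleted by the coupling.}
\label{fig:bar}
\end{figure}

\begin{lemma}\label{lem:bar}
A bar is a proper gadget with exactly two states. In its \emph{east state}
every plug is in the eastern socket of its own relay, and in its \emph{west
state} every plug is in the western one.
\end{lemma}

\begin{proof}
Each coupling merges two cycles and adds two vertices. Hence the edges
outside the threads form a single even cycle $Z$. Every vertex of $Z$ either
belongs to a port or ends exactly one thread, and not both. A state therefore
consists of the threads and a perfect matching of $Z$, and there are two
states.

To obtain one, choose in each relay the matching that contains its eastern
side edge, and replace each deleted edge $uv$ by the path
$u,c\leadsto c',v$. To obtain the other, choose the opposite matchings, and
replace each $u'v'$ by $u',c'\leadsto c,v'$. These replacements do not change
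the ends of any path.
\end{proof}

\subsection{Reduction}

An instance $I$ of \NAE has variables $x_1,\dots,x_n$ and clauses
$C_1,\dots,C_m$, each a set of at most three variables. An assignment
\emph{satisfies} a clause if the clause contains both a true and a false
variable. Deciding whether some assignment satisfies all clauses is
NP-complete~\cite{Schaefer}. We assume $g\ge2$ and, repeating a clause if
necessary, $m\ge g$. Clause indices are taken modulo $m$.

\begin{enumerate}
\item Put a relay at each point $(s,i)$ with $1\le s\le 5m$ and
$1\le i\le n$. Couple the relays of row $i$ into a bar, which represents
$x_i$.

\item Columns $5j-4,\dots,5j$ are, in this order, the \emph{lanes}
$A_j,S_j,S'_j,A'_j,R_j$. The lanes $A_j,S_j,R_j$ run north and have upright
relays. The lanes $S'_j,A'_j$ run south and have inverted relays.

\item Put a node at each point $(s,i+\frac12)$ with $0\le i\le n$. Assign the
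plug of each relay to the node just before it on its lane. Assign both of its
sockets to the node just after it, with two exceptions for each pair $i,j$
such that $x_i\in C_j$:
\begin{itemize}
\item the eastern socket of the relay of $A_j$ in row $i$ is assigned to the
node of $S_j$ at height $i+\frac12$;
\item the western socket of the relay of $A'_j$ in row $i$ is assigned to the
node of $S'_j$ at height $i-\frac12$.
\end{itemize}

\item Create a root, and identify the last node of each lane with another
node as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
last node of & identified with & position\\
\midrule
$A_j$  & the root                    & above the grid\\
$S_j$  & the first node of $A'_j$    & above the grid\\
$S'_j$ & the first node of $A_{j+1}$ & below the grid\\
$A'_j$ & the first node of $R_j$     & below the grid\\
$R_j$  & the root                    & above the grid\\
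\bottomrule
\end{tabular}
\end{center}
\end{enumerate}

Before step~4, the last nodes of the lanes have no plug and all other nodes
have one. So the result is a network, once the ports of each node are
cyclically ordered. We denote its realization by $G(I)$, and the first node
of $A_j$ by $a_j$. The cyclic orders and the lengths of the threads are fixed
in the next proof.

\subsection{\texorpdfstring{$G(I)$}{G(I)} is planar, bipartite and subcubic}

\begin{lemma}\label{lem:planar}
The cyclic orders and thread lengths can be chosen in polynomial time so that
$G(I)$ is planar, bipartite and subcubic, has girth at least $g$, and has
$O(gnm)$ vertices.
\end{lemma}

\begin{proof}
Let $P$ be the multigraph whose vertices are the relays and the nodes. It has
an edge for each coupling, and an edge for each port, joining its relay to
its node. Before step~4, the straight-line drawing of $P$ has no crossings,
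once parallel edges are drawn side by side. Indeed, each exceptional socket
gives a segment inside a unit square of the grid, and no square receives two.

The identifications of step~4 can be made along non-crossing curves. Above
the grid, join $S_j$ to $A'_j$ by a curve passing over $S'_j$, and join all
the lanes $A_j$ and $R_j$ to a root placed above these curves. Below the
grid, join $A'_j$ to $R_j$. For $j<m$, join $S'_j$ to $A_{j+1}$ beneath that
curve. Finally join $S'_m$ to $A_1$ beneath all the curves between them.
Contracting the curves gives a plane drawing of $P$.

Order the ports of each node clockwise. Thicken the vertices of $P$ into
disks and its edges into bands. Draw each relay in its disk and each coupling
in its band, as in Figure~\ref{fig:bar}. The entry of a port precedes its
exit counterclockwise around the relay. Carried along the two sides of the
band, it therefore precedes the exit clockwise around the node. So if $q$
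follows $p$, the connector from $p^+$ to $q^-$ can follow the boundary of the
thickened graph. This is a plane drawing of $G(I)$.

Outside the threads, $G(I)$ consists of $n$ disjoint cycles of even length
$50m-2\ge g$. Each of their vertices ends exactly one thread, so $G(I)$ is
subcubic. Properly 2-color these cycles, and give each thread length $g$ or
$g+1$ so that the coloring extends. Every other cycle contains a thread, and
thus has length at least $g$. The bound on the size is immediate.
\end{proof}

\subsection{Disconnected factors are satisfying assignments}

By Lemma~\ref{lem:bar}, the factors of $G(I)$ correspond bijectively to the
assignments: in the factor $F_\alpha$, the bar of $x_i$ is in its east state
exactly when $\alpha(x_i)$ is true. Let $e$ be the last edge of a connector
of the root, and $e'$ the last edge of a connector of $a_1$.

\begin{lemma}\label{lem:correct}
If $\alpha$ does not satisfy $I$, then $F_\alpha$ is a Hamiltonian cycle. If
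it does, then $F_\alpha$ has exactly three cycles, and $e,e'$ lie on
different ones.
\end{lemma}

\begin{proof}
Follow the pointer map $f$ of $F_\alpha$ from $a_j$. It goes north along
$A_j$. If $C_j$ has no true variable, it stays on $A_j$ and reaches the root.
Otherwise it moves to $S_j$ at the first true variable of $C_j$, and
continues to the first node of $A'_j$. From there it goes south. If $C_j$ has
no false variable, it stays on $A'_j$ and then follows $R_j$ to the root.
Otherwise it moves to $S'_j$ and reaches $a_{j+1}$.

Thus $a_j$ leads to $a_{j+1}$ if $\alpha$ satisfies $C_j$, and to the root if
it does not. Every node leads to the root or to some $a_j$. So $f$ has no
cycle if some clause is unsatisfied. Otherwise it has exactly one cycle,
which contains $a_1$. Apply Lemma~\ref{lem:count}.
\end{proof}

The all-true assignment satisfies no clause, so it provides a Hamiltonian
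cycle of $G(I)$. Theorem~\ref{thm:main} now follows from
Lemmas~\ref{lem:planar} and~\ref{lem:correct}.

\section{Proof of Theorem~\ref{thm:regular}}

A 1-diregular digraph is its own unique factor. For $k\ge4$, every
$k$-diregular digraph has two non-isomorphic factors~\cite{AAFJLS}, so the
answer is always positive. It remains to treat $k=2$ and $k=3$.

\subsection{Removing the threads}

Let $T_2$ be the complete digraph on three vertices. Let $T_3$ be the Paley
tournament on $\mathbb Z_7$, with arcs $i\to i+h$ for $h\in\{1,2,4\}$. The
graph $B(T_3)$ is the Heawood graph.

\begin{lemma}\label{lem:paley}
Every factor of $T_2$ or $T_3$ is a Hamiltonian cycle.
\end{lemma}

\begin{proof}
This is clear for $T_2$. A disconnected factor of $T_3$ would consist of a
triangle and a 4-cycle. The three steps of a directed triangle sum to $0$
modulo $7$, so they are $1,2,4$ in some order. Its vertex set is therefore
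$i+\{1,2,4\}$ or $i-\{1,2,4\}$ for some $i$. Deleting the triangle leaves $i$
without an outgoing arc or without an incoming arc.
\end{proof}

Call a digraph \emph{almost $k$-diregular} if all in- and out-degrees are $1$
or $k$, and the tail of an arc has out-degree $1$ exactly when its head has
in-degree $1$. Call such arcs \emph{forced}.

\begin{lemma}\label{lem:pad}
Let $k\in\{2,3\}$. From an almost $k$-diregular digraph $D$ one can compute
in polynomial time a $k$-diregular digraph $D'$ such that, for all $a,b$, the
digraph $D$ has a factor with $a$ even and $b$ odd cycles if and only if $D'$
does. If $k=2$ and $D$ is planar, then $D'$ is planar.
\end{lemma}

\begin{proof}
Replace each forced arc $uv$ by a copy of $T_k$ with one vertex $w$ split,
identifying $w\out$ with $u$ and $w\inn$ with $v$. The result is
$k$-diregular. In $B(D)$, a one-edge component has been replaced by $B(T_k)$.
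By Lemma~\ref{lem:paley}, each perfect matching of that component is a path
from $u$ to $v$ through all the new vertices. There are two or six of these,
so parities are preserved. For $k=2$, the underlying graph of the copy is
$K_4$ minus the edge $uv$, which can be drawn along the old arc.
\end{proof}

\subsection{Planar 2-diregular digraphs}

A \emph{directed bar} is obtained from a bar as follows. Orient each edge at
an entry away from it, and each edge at an exit towards it. Replace each
thread from $y$ to $z$ by the two arcs $yz$ and $zy$. Contract each thread
from $c$ to $c'$ into a single vertex $c$. These operations preserve the
plane drawing. All nonzero in- and out-degrees are now equal to~2.

The bipartite graph of a single directed relay is the 10-cycle
\[
\ell^-\out,\ \ell^+\inn,\ b^-\out,\ z\inn,\ y\out,\ r^+\inn,\ r^-\out,\
b^+\inn,\ z\out,\ y\inn .
\]
A coupling replaces the edges $u\out v\inn$ and $u'\out v'\inn$ by the paths
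$u\out c\inn u'\out$ and $v\inn c\out v'\inn$, which merges two cycles. So
the bipartite graph of a directed bar is one even cycle, and the bar has
exactly two states. They are the states of Lemma~\ref{lem:bar}, with each
path directed from its entry to its exit.

Let $D(I)$ be built like $G(I)$, using directed bars. It is planar and almost
2-diregular, and Lemma~\ref{lem:correct} holds for it with the same proof.
Lemma~\ref{lem:pad} completes the case $k=2$.

\subsection{Gadgets for 3-diregular digraphs}

For $k=3$ we use a different network. Its pointers look for a cycle subject
to forbidden triples, in the manner of the path problem with forbidden
pairs~\cite{GMO}. In the two gadgets below, all nonzero in- and out-degrees
are equal to~3.

\begin{lemma}\label{lem:variable}
There is a proper \emph{variable gadget} with one plug and two sockets, in
which the plug can be in either socket.
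\end{lemma}

\begin{proof}
Split the vertices $0,1,2$ of $T_3$. Take the plug $(2\out,2\inn)$ and the
sockets $(0\out,1\inn)$ and $(1\out,0\inn)$. By Lemma~\ref{lem:paley}, a
state is a Hamiltonian cycle cut at $0,1,2$. The cyclic order $0,2,1$ puts
the plug in the first socket, and the order $0,1,2$ puts it in the second.
The cycles $i\mapsto i+2$ and $i\mapsto i+1$ realize these two orders.
\end{proof}

\begin{lemma}\label{lem:clause}
There is a proper \emph{clause gadget} with plugs $b_1,b_2,b_4$ and sockets
$o,t_1,t_2,t_4$ such that:
\begin{enumerate}
\item[(a)] in every state, each $b_h$ is in $t_h$ or in $o$, and at least one
plug is in $o$;
\item[(b)] for each $h$, some state has $b_{h'}$ in $t_{h'}$ for both indices
$h'\neq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $h$ ranges over $\{1,2,4\}$, the out-neighbors of $0$ in $T_3$.
We first combine four copies of $T_3$ into a 3-diregular digraph $K$. On the
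level of bipartite graphs, this is a star product of Heawood graphs as
in~\cite{FJLS}.

For each $h$, fix a bijection $\beta_h$ from the in-neighbors of $h$ in $T_3$
to $\{1,2,4\}$, with $\beta_h(0)=2$. The vertices of $K$ are the elements of
$\mathbb Z_7$ and the pairs $(h,i)$ with $i\in\mathbb Z_7\setminus\{0\}$. We
also write $(h,0)$ for the vertex $h$. For each arc $i\to j$ of $T_3$, the
digraph $K$ has
\begin{itemize}
\item the arc $i\to j$ if $j\notin\{1,2,4\}$, and the arc
$i\to(j,\beta_j(i))$ otherwise;
\item if $i\ne0$, the arc $(h,i)\to(h,j)$ for each $h$.
\end{itemize}

Let $F$ be a factor of $K$, and let $W_h=\{(h,i):i\in\mathbb Z_7\}$. Seven
arcs of $F$ have their head in $W_h$. Six of them leave the vertices $(h,i)$
with $i\neq0$. The remaining one has the form $u_h\to(h,\beta_h(u_h))$. Read
as $0\to\beta_h(u_h)$, it completes the other six to a factor $H_h$ of $T_3$.
Read as $u_h\to h$, these three arcs complete the arcs of $F$ entering
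$0,3,5,6$ to a factor $H$ of $T_3$. All four factors are Hamiltonian cycles
by Lemma~\ref{lem:paley}. Writing $H_h=(0,s_1,\dots,s_6)$, we see that $F$ is
the Hamiltonian cycle obtained from $H$ by replacing each $h$ with the path
\[
P_h=(h,s_1),\dots,(h,s_6),(h,0).
\]
Conversely, Hamiltonian cycles $H,H_1,H_2,H_4$ arise in this way whenever,
for each $h$, the map $\beta_h$ sends the predecessor of $h$ on $H$ to the
successor of $0$ on $H_h$.

Now split $0$, and split $(h,0)$, $(h,1)$ and $(h,2)$ for each $h$. Then
identify $(h,1)\inn$ with $(h,0)\out$. No loop appears, since $K$ has no arc
from $(h,0)$ to $(h,1)$. Define
\[
o=(0\out,0\inn),\qquad t_h=\bigl((h,1)\out,(h,0)\inn\bigr),\qquad
b_h=\bigl((h,2)\out,(h,2)\inn\bigr).
\]
The bipartite graph is unchanged, so the states are the factors of $K$.
Ignore the splitting of the vertices $(h,2)$ for a moment. A state then
consists of four paths. For each $h$, the part of $P_h$ from $(h,1)$ onwards
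is a path $t_h^-\leadsto t_h^+$. The rest of the Hamiltonian cycle forms one
path $o^-\leadsto o^+$. Cutting these paths at the vertices $(h,2)$ shows
that the gadget is proper. The plug $b_h$ is in $t_h$ if $(h,1)$ precedes
$(h,2)$ on $P_h$, and in $o$ otherwise.

If $h$ is the successor of $0$ on $H$, then $P_h$ starts at
$(h,\beta_h(0))=(h,2)$, so $b_h$ is in $o$. This proves (a). For (b), let $H$
be the cycle $i\mapsto i+h$. For each index $h'$, let $H_{h'}$ be the cycle
$i\mapsto i+\beta_{h'}(h'-h)$. These cycles are compatible. If $h'\ne h$,
then $\beta_{h'}(h'-h)\in\{1,4\}$, so $H_{h'}$ begins with $0,1,2$ or with
$0,4,1,5,2$. In both cases $1$ precedes $2$.
\end{proof}

\subsection{Reduction for 3-diregular digraphs}

Take a \textsc{3-SAT} formula with variables $x_1,\dots,x_n$, at least one
clause, and exactly three literals in each clause. Create a root, a node
$a_i$ for each variable, and a node for each occurrence of a literal. Put
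$a_{n+1}=a_1$. The \emph{route} of a literal $\lambda\in\{x_i,\neg x_i\}$ is
the sequence that starts at $a_i$, lists the occurrences of the
\emph{negation} of $\lambda$ in any order, and ends at $a_{i+1}$.

For each $i$, take a variable gadget. Assign its plug to $a_i$, and its two
sockets to the second nodes of the routes of $x_i$ and $\neg x_i$. For each
clause, take a clause gadget and index the three occurrences by $1,2,4$.
Assign $b_h$ to occurrence $h$, assign $t_h$ to the next node on the route
containing that occurrence, and assign $o$ to the root. Order the ports of
each node arbitrarily. The realization is almost 3-diregular.

Suppose that some factor is disconnected. By Lemma~\ref{lem:count} its
pointer map has a cycle. This cycle follows one entire route for each
variable. Make the literals of these routes true. By
Lemma~\ref{lem:clause}(a), every clause has an occurrence pointing to the
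root. That occurrence is not on the cycle, so its literal is true.

Conversely, take a satisfying assignment. Let each $a_i$ point along the
route of its true literal. In each clause, apply Lemma~\ref{lem:clause}(b)
with $h$ the index of a true occurrence. Every false occurrence then points
to the next node of its route. Hence the routes of the true literals form a
cycle of the pointer map, and the factor is disconnected. With
Lemma~\ref{lem:pad}, this proves Theorem~\ref{thm:regular}.

\section{Proofs of Theorem~\ref{thm:lengths} and Corollary~\ref{cor:all}}

Let $G$ stand for $G(I)$ or $D(I)$. Write $e=uv$ and $e'=u'v'$, where $u$ and
$u'$ are inner vertices of their connectors. Let $G_1,\dots,G_s$ be disjoint
copies of $G$, in which $e'$ may have been subdivided. Their \emph{chain} is
obtained by replacing each copy $u_iv_i$ of $e$ by $u_iv_{i+1}$, with indices
modulo $s$. It is planar, as each $G_i$ can be drawn with $u_iv_i$ on the
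outer face. Degrees are unchanged, and every factor uses all the new edges.
Thus a factor of the chain amounts to a factor of each $G_i$, with the cycles
through the edges $u_iv_i$ merged into one.

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
Whether a given set of edges extends to a factor is a matching problem. If
$L$ is finite, test every cycle whose length is in $L$. If $L$ contains all
integers from $k$ on, test every path on $k$ vertices, and every cycle whose
length is in $L$ and less than $k$.

Otherwise, there are integers $q,n_0,a,b$ such that every integer at least
$n_0$ is in $L$ if it is congruent to $a$ modulo $q$, and is outside $L$ if
it is congruent to $b$. For $1\le i\le q$, let $G_i$ be $G$ with $e'$
subdivided $n_0+i$ times. Form the chain, and subdivide $u_1v_2$ until the
number of vertices is congruent to $b$ modulo $q$.

If $I$ is unsatisfiable, then by Lemma~\ref{lem:correct} every factor is a
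Hamiltonian cycle, whose length is outside $L$. If $\alpha$ satisfies $I$,
use $F_\alpha$ in every copy. Let $\lambda$ be the length of the cycle of
$F_\alpha$ through $e'$. This cycle avoids $e$, so the factor of the chain
has cycles of lengths $\lambda+n_0+i$ for $1\le i\le q$. One of these lengths
is in $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $J$ be $K_4$ with one edge subdivided once. It is planar and Hamiltonian,
and all its factors are 5-cycles. To \emph{complete} a graph with degrees 2
and 3, join each vertex of degree~2 to the subdivision vertex of a new copy
of $J$. This gives a cubic graph and preserves planarity. The new bridges lie
in no factor, so each factor just gains a fixed number of 5-cycles.

(a) Take the instances of Theorem~\ref{thm:lengths} with $L$ the set of even
integers. Complete the undirected ones. The directed ones are almost
2-diregular, so Lemma~\ref{lem:pad} applies.

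(b) Both problems are in coNP. By Lemma~\ref{lem:correct}, the completion of
$G(I)$ is 2-factor isomorphic exactly when $I$ is unsatisfiable. For the
second problem, delete $e$ and $e'$ from $G(I)$. Add a 4-cycle
$w_1w_2w_3w_4$, and threads joining $u,v,v',u'$ to $w_1,w_2,w_3,w_4$
respectively. Up to subdivision, the factors are now the $F_\alpha$ and the
$F'_\alpha=F_\alpha-uv-u'v'+uu'+vv'$. If $F_\alpha$ is Hamiltonian, it visits
$u,v,u',v'$ in this cyclic order by Lemma~\ref{lem:count}, so $F'_\alpha$ is
Hamiltonian too. If $\alpha$ satisfies $I$, then $F_\alpha$ has three cycles
and $F'_\alpha$ has two. Completing this graph proves the claim.

(c) Let $G(I)$ have $N$ vertices, and chain $s=N^{\lceil1/\varepsilon\rceil}$
copies of it. The optimum is $1$ if $I$ is unsatisfiable, and is
$1+2s>(sN)^{1-\varepsilon}$ otherwise.
\end{proof}

\section{Proof of Theorem~\ref{thm:quartic}}

Let $G$ be a 4-regular graph on $n$ vertices, with $\varphi$ factors and
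$\eta$ Eulerian orientations. The following inequality is known~\cite{BC}; we
include a proof.

\begin{lemma}\label{lem:euler}
If $G$ is not bipartite, then $\varphi<\eta$.
\end{lemma}

\begin{proof}
A \emph{transition system} $\tau$ divides the four edges at each vertex into
two pairs. It decomposes $G$ into some number $c(\tau)$ of closed trails. For
each Eulerian orientation, $2^n$ systems pair incoming with outgoing edges.
Hence $2^n\eta=\sum_\tau 2^{c(\tau)}$. For each factor $F$, there are $2^n$
systems that pair edges of $F$ with edges outside $F$. Hence $2^n\varphi$ is
the same sum, restricted to the systems whose trails all have even length. An
odd cycle is a trail of some system, so the restriction drops a term.
\end{proof}

Suppose that $n$ is even and that $G$ has no disconnected factor. By
Petersen's theorem $G$ has a factor, so it is 2-factor Hamiltonian. A regular
bipartite 2-factor Hamiltonian graph has degree at most~3~\cite{FJLS}, so $G$
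is not bipartite.

Count the pairs $(O,F)$ in which $O$ is an Eulerian orientation of $G$ and
$F$ is a factor of the digraph $O$. Each factor of $G$ and its complement are
Hamiltonian cycles, which can be oriented independently. So there are
$4\varphi$ pairs.

For a fixed $O$, the graph $B(O)$ is a disjoint union of $h$ even cycles, and
$O$ has $2^h$ factors. Let $\sigma$ and $\sigma'$ be two complementary
factors of $O$, viewed as permutations of the vertices. Then
$\sigma^{-1}\sigma'$ has exactly $h$ cycles. It is an even permutation, since
$\sigma$ and $\sigma'$ are both $n$-cycles. As $n$ is even, it is not an
$n$-cycle, and so $h\ge2$. Therefore $4\varphi\ge4\eta$, which contradicts
Lemma~\ref{lem:euler}.\qed

\end{document}
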